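\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{The Piola identity and the nucleation of austenite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Koumatos showed that, in a suitably cut crystal stabilized as one
variant of martensite, a localized nucleus of austenite can lower the energy
only at a corner. They also constructed such nuclei at four corners of a CuAlNi
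bar. We give a short proof of their theorem. Faces and edges are treated by
testing the Piola identity with one scalar function, so that neither the inverse
deformation nor the theory of mappings of bounded distortion is needed. The
nucleus at a corner is obtained by composing two bijections, which removes one
hypothesis, and the CuAlNi data are verified by hand. As a supplement, we show
that no localized nucleus lowers the energy at the other four corners.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simpler proof of the theorem of Ball and
Koumatos \cite{BK} on where austenite can nucleate in a single variant of
martensite.

The theorem explains an experiment of Seiner, reported in \cite{BKS}. A
rectangular bar of CuAlNi was compressed into one martensitic variant and then
touched with a hot tip. Wherever the tip was placed, the austenite first
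appeared at a corner. In the model of \cite{BK} the gradients are confined to
the energy wells, and the pure variant is compared with microstructures that
differ from it only near one point. Provided the edges of the specimen lie along
certain directions, no such microstructure lowers the energy near a point of the
interior, a face or an edge. At suitable corners one does.

The proof in \cite{BK}, sketched earlier in \cite{BKS}, is the only one known to
us. It proceeds through quasiconvexity conditions modelled on those of Ball and
Marsden \cite{BM}, and its hardest part concerns the so-called maximal
directions for the inverse. There the deformation is shown to be open by
Reshetnyak's theorem \cite{Re}, its inverse is shown to lie in $W^{1,\infty}$,
and that inverse is studied along almost every line. One-well rigidity is then
applied, and a separate argument ensures that the lines stay inside the deformed
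body. The application to CuAlNi rests on computer-generated tables of habit
planes.

We replace the analysis of the inverse by the single identity
\eqref{eq:key}, which lives in the reference configuration and whose integrand
is non-negative. Apart from the standard description of gradient Young measures,
the only tools are the null Lagrangian property of minors and the area formula.
The tables are replaced by one twin, the sign of one $3\times3$ determinant and
a short estimate. We use no result of \cite{BK}, but we keep several of its
ideas: the maximal directions, the computation for the interior, the shape of
the nucleus, and the continuation from one line to its neighbours.

Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:CN} shows that the relevant deformations are injective, and
Section~\ref{sec:model} recalls the model. The theorem is stated in
Section~\ref{sec:main}, where its two general parts are proved, and
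Section~\ref{sec:cualni} completes the proof by treating CuAlNi. The final
section contains some remarks and the supplement on the other four corners,
which is not needed for the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $|E|$ for Lebesgue measure and $|A|$ for the Frobenius norm, and we
recall that $(\cof A)A^T=(\det A)\one$. Throughout, $\Omega\subset\R^3$ is
bounded, open and convex, so that $W^{1,\infty}$ maps on $\Omega$ are Lipschitz.

\subsection{Null Lagrangians and the area formula}

Let $y:\Omega\to\R^3$ be Lipschitz. The integrals of $Dy$ and $\det Dy$ over
$\Omega$ do not change when a compactly supported Lipschitz map is added to $y$.
The rows of $\cof Dy$ are weakly divergence free (the \emph{Piola identity}), so
that
\begin{equation}\label{eq:piola}
\int_G(\cof Dy)\nabla\eta\,dx=0
\end{equation}
for every open $G\Subset\Omega$ and every Lipschitz $\eta:\overline G\to\R$
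vanishing on $\partial G$. For both facts see \cite{Ba}. If $\det Dy>0$ a.e.,
the \emph{area formula} \cite[Chapter 3]{EG} states that
\begin{equation}\label{eq:area}
\int_E\xi(y)\det Dy\,dx=\int_{\R^3}\xi(z)\,k_E(z)\,dz,
\qquad k_E(z):=\operatorname{card}\bigl(E\cap y^{-1}(z)\bigr),
\end{equation}
for measurable $E\subset\Omega$ and bounded Borel functions $\xi$.

\subsection{Gradient Young measures}

By the theorem of Kinderlehrer and Pedregal \cite{KP}, a measurable family
$\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{3\times3}$ is a
$W^{1,\infty}$ gradient Young measure if and only if, for a.e.\ $x$,
\begin{itemize}
\item[(a)] $\nu_x$ is supported in a fixed compact set;
\item[(b)] the barycentre of $\nu_x$ is $Dy(x)$, for a Lipschitz map $y$ called
the underlying deformation;
\item[(c)] $h(Dy(x))\le\langle\nu_x,h\rangle$ for every quasiconvex
$h:\R^{3\times3}\to\R$.
\end{itemize}
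We need two consequences. First, the \emph{minors relations} hold:
$\cof Dy=\langle\nu_x,\cof\rangle$ and $\det Dy=\langle\nu_x,\det\rangle$ a.e.
Second, since quasiconvex functions are rank-one convex, (c) is automatic when
$\nu_x$ is supported on one matrix or on two rank-one connected matrices.

\section{The Ciarlet--Ne\v{c}as constraint}\label{sec:CN}

Interpenetration of matter is excluded by the condition of Ciarlet and
Ne\v{c}as \cite{CN},
\begin{equation}\label{eq:CN}
\int_\Omega\det Dy\,dx\le|y(\Omega)|.\tag{C-N}
\end{equation}
For Lipschitz $y$ with $\det Dy>0$ a.e., \eqref{eq:area} shows that
\eqref{eq:CN} is equivalent to $k_\Omega\le1$ a.e. In particular it holds when
$y$ is injective. The following converse is known. Its proof is a direct version
of packing and degree arguments used for Lipschitz regular maps; see
\cite[Chapter 12]{DS} and \cite[Section 2]{DKK}.

\begin{lemma}\label{lem:inj}
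Let $y:\Omega\to\R^3$ be Lipschitz and satisfy \eqref{eq:CN}, with
$\det Dy\ge d>0$ a.e. Then $y$ is injective in $\Omega$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $y$. Since $k_\Omega\le1$ a.e.,
\eqref{eq:area} gives $d|E|\le|y(E)|$. If $j$ distinct points are mapped to $z$,
then $j$ disjoint balls of small radius $\rho$ are mapped into
$\overline B(z,\Lambda\rho)$, whence $jd\le\Lambda^3$. Thus $y^{-1}(z)$ is
finite.

Let $y(x)=z$. Every sufficiently small ball $G$ centred at $x$ then has
$z\notin y(\partial G)$, so some ball $V$ centred at $z$ misses $y(\partial G)$.
For $\xi\in C_c^\infty(V)$ we take $\eta=\xi(y)$ in \eqref{eq:piola} and obtain
\[
0=\int_G(\nabla\xi)(y)\det Dy\,dx=\int_Vk_G\nabla\xi\,dz .
\]
Hence $k_G$ is a.e.\ constant in $V$. The constant is not zero, because
$\int_Vk_G\,dz\ge d\,|G\cap y^{-1}(V)|>0$. If $z$ had two preimages, two
disjoint such balls $G$ would give $k_\Omega\ge2$ a.e.\ near $z$, contrary to
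\eqref{eq:CN}.
\end{proof}

\section{The model}\label{sec:model}

From now on $\Omega$ is a bounded convex polyhedral domain, whose faces and
edges are taken relatively open. The energy wells are
\[
K=SO(3)\cup\bigcup_{i=1}^NSO(3)U_i ,
\]
where $SO(3)$ is the austenite and the martensitic variants $U_i\neq\one$ are
distinct positive definite symmetric matrices, conjugate under the cubic group.
In particular they have the same eigenvalues. We fix the stabilized variant
$U=U_s$. Given $\delta>0$, the energy of a gradient Young measure is
\[
I(\nu)=
\begin{cases}
-\delta\displaystyle\int_\Omega\nu_x(SO(3))\,dx
 &\text{if }\operatorname{supp}\nu_x\subset K\text{ a.e.},\\
+\infty&\text{otherwise.}
\end{cases}
\]
Thus $I(\delta_U)=0$.

For $x_0\in\overline\Omega$, let $C\supset\Omega$ be the intersection of the
open half-spaces determined by the faces whose closures contain $x_0$, with
$C=\R^3$ if $x_0\in\Omega$. Let $B$ be an open ball centred at $x_0$ such that
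$\overline B\cap C\subset\Omega$, and put $S=B\cap C=B\cap\Omega$.

\begin{definition}
A $W^{1,\infty}$ gradient Young measure $\nu$ belongs to $\A(x_0)$ if, for some
such ball, $\nu_x=\delta_U$ a.e.\ outside $S$ and the underlying deformation $y$
satisfies \eqref{eq:CN}, $\det Dy>0$ a.e., and $y=Ux$ on $\Omega\cap\partial B$.
\end{definition}

For $\nu\in\A(x_0)$ we write $u(x)=y(x)-Ux$. Each component of
$\Omega\setminus\overline B$ has a boundary point on $\Omega\cap\partial B$, and
$Du=0$ in it. Hence $u=0$ in $\Omega\setminus B$, and we extend $u$ by zero to a
Lipschitz map on $C$. If $I(\nu)<\infty$ and $\det U\le1$, the minors relations
and Lemma~\ref{lem:inj} show that
\begin{equation}\label{eq:inj}
\det Dy\ge\det U\ \text{ a.e.},\qquad y\text{ is injective in }\Omega .
\end{equation}

\section{The location of the nucleation points}\label{sec:main}

We first recall from \cite{BK} the condition on how the specimen is cut.

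\begin{definition}\label{def:max}
Let $\M_s$ be the set of unit vectors $e$ with $|Ae|\le|Ue|$ for all $A\in K$.
Let $\M_s^{-1}$ be the set of unit vectors $f$ such that either
\begin{itemize}
\item[(a)] $|(\cof A)f|<|(\cof U)f|$ for all $A\in K\setminus SO(3)U$, or
\item[(b)] $f$ is an eigenvector of $\cof U$ for its largest eigenvalue
$\lambda_{\max}(\cof U)$.
\end{itemize}
The domain $\Omega$ is \emph{admissible} for $U$ if each of its edges is
parallel to a vector in $\M_s\cup U^{-2}\M_s^{-1}$.
\end{definition}

\begin{theorem}[Ball and Koumatos]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Omega$ be admissible for $U$, and assume that $\det U\le1$ and
$\lambda_{\max}(\cof U)\ge1$. If $\nu\in\A(x_0)$ and $I(\nu)<I(\delta_U)$, then
$x_0$ is a corner.

\item[(ii)] Let $\Omega$ be a rectangular parallelepiped, with coordinate axes
parallel to its edges and one corner in each open octant. Suppose that
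\begin{equation}\label{eq:compat}
QU_l-U=a\otimes n,\qquad U+\lambda a\otimes n=R+b\otimes m
\end{equation}
for some $l\ne s$, $\lambda\in(0,1)$, $Q,R\in SO(3)$, $a,b\in\R^3$ and unit
vectors $n,m$ lying in the same open octant $O$. Then for each of the two
corners $x_0$ in $O$ and $-O$ there is $\nu\in\A(x_0)$ with
$I(\nu)<I(\delta_U)$.

\item[(iii)] Consider the six cubic-to-orthorhombic variants of {\rm CuAlNi},
with $\alpha=1.06372$, $\beta=0.91542$, $\gamma=1.02368$, and let the edges lie
along the cubic axes. For each $s$, the hypothesis of {\rm(ii)} holds at
precisely four corners. At each of these it holds with $U^{-1}b\cdot n<0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BK} the inequality $U^{-1}b\cdot n<0$ is an additional hypothesis in
(ii). We do not need it, and we verify it in (iii) only so that the count of
corners is also proved in its original form.
\end{remark}

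We treat in turn the corners, the interior, and the faces and edges.

\subsection{Corners}

The nucleus consists of a tip of austenite, separated from the pure variant by a
simple laminate.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Move $x_0$ to the origin. After changing the signs of $a,n,b,m$ simultaneously
if necessary, there is $c>0$ such that $n\cdot x\ge c|x|$ and $m\cdot x\ge c|x|$
in $\Omega$. Put $F=U+\lambda a\otimes n$. The determinant of $F$ is affine in
$\lambda$ and equals $\det U$ at $\lambda=0,1$, so $\det F=\det U>0$. For
$h,\epsilon>0$ define
\[
\Phi(x)=Ux-\lambda(h-n\cdot x)_+\,a,\qquad
\Psi(x)=x+(\epsilon-m\cdot x)_+\,F^{-1}b .
\]
The gradient of $\Phi$ is $F$ where $n\cdot x<h$ and $U$ elsewhere. That of
$\Psi$ is $F^{-1}R$ where $m\cdot x<\epsilon$ and $\one$ elsewhere. Each map is
continuous, and affine with positive determinant on both sides of a plane. It
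therefore sends the two sides onto opposite sides of the image plane, and is a
bijection of $\R^3$. Hence $y=\Phi\circ\Psi$ is injective.

Choose $h$ so small that $\overline\Omega\cap\{n\cdot x\le h\}\subset B$. On
$\Sigma=\Omega\cap\{m\cdot x<\epsilon\}$ both $|x|$ and $|\Psi(x)|$ are
$O(\epsilon)$, so we can choose $\epsilon$ such that $\Sigma$ and $\Psi(\Sigma)$
lie in $\{n\cdot x<h\}$. Then $Dy$ is a.e.\ the barycentre of
\[
\nu_x=
\begin{cases}
\delta_R&\text{in }\Sigma,\\
(1-\lambda)\delta_U+\lambda\delta_{QU_l}
 &\text{in the rest of }\Omega\cap\{n\cdot x<h\},\\
\delta_U&\text{elsewhere,}
\end{cases}
\]
and $y=Ux$ in the last region. Thus $\nu\in\A(x_0)$ and
$I(\nu)=-\delta|\Sigma|<0$.
\end{proof}

\subsection{Interior}

The next lemma is the computation of \cite{BK,BKS} for the interior. It will
also be applied when $u$ vanishes identically.

\begin{lemma}\label{lem:int}
Let $\nu\in\A(x_0)$ have finite energy, and suppose that $u$ has compact support
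in $\Omega$. Then $I(\nu)=0$.
\end{lemma}

\begin{proof}
Let $t$ be the mean of $\nu_x(SO(3))$ over $\Omega$. The means of $Dy$ and
$\det Dy$ are $U$ and $\det U$. The minors relations and Jensen's inequality
therefore give
\[
\det U=t+(1-t)\det U,\qquad |U|^2\le3t+(1-t)|U|^2 .
\]
If $t>0$, then $\det U=1$ and $|U|^2\le3$. By the equality case of the
arithmetic--geometric mean inequality, this forces $U=\one$, which is excluded.
\end{proof}

\subsection{Faces and edges}

Assume the hypotheses of Theorem~\ref{thm:main}(i) on $\Omega$ and $U$. Let
$x_0$ lie on a face or an edge, and let $\nu\in\A(x_0)$ have finite energy.
Choose $e\in\M_s\cup U^{-2}\M_s^{-1}$ parallel to the given edge, or to any edge
of the given face, and set
\[
g=Ue,\qquad f=U^2e .
\]
Then $C+\R e=C$, so $C$ is a union of lines parallel to $e$. On each of them $u$
vanishes outside $B$. We shall show that $u\equiv0$.

\begin{lemma}\label{lem:forward}
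If $e\in\M_s$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Integration along the lines gives $\int_SDu\,e\,dx=0$, and Jensen's inequality
gives $|Dy\,e|\le|g|$ a.e. Since $Dy\,e=g+Du\,e$,
\[
\int_S|Du\,e|^2dx=\int_S\bigl(|Dy\,e|^2-|g|^2\bigr)dx\le0 .
\]
Thus $u$ is constant, hence zero, on each line.
\end{proof}

For the other directions we use the following linear combination of minors:
\[
L(A)=|g|^2\det A-g\cdot(\cof A)f .
\]

\begin{lemma}\label{lem:L}
If $e\in U^{-2}\M_s^{-1}$ and $A\in K$, then $L(A)\ge0$, with equality only if
$Ae=Ue$.
\end{lemma}

\begin{proof}
In both cases of Definition~\ref{def:max} we have
$|(\cof A)f|\le|(\cof U)f|$. In case (b) this is because the operator norm of
$\cof A$ is either $1$ or $\lambda_{\max}(\cof U)\ge1$. As
$(\cof U)f=(\det U)g$ and $\det U\le\det A$,
\[
g\cdot(\cof A)f\le|g|\,|(\cof A)f|\le|g|\,|(\cof U)f|
=|g|^2\det U\le|g|^2\det A .
\]
Suppose that equality holds throughout. Then $(\cof A)f=(\det A)g$, that is,
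$A^Tg=f$, and also $|(\cof A)f|=|(\cof U)f|$.

In case (a) it follows that $A\in SO(3)U$. Hence $A^TAe=f=A^Tg$, and so $Ae=g$.

In case (b) the operator norm of $\cof A$ is attained at $f$, so $f$ is an
eigenvector of $A^TA$. Since $e$ is now parallel to $f$, we get
$A^TAe=cf=cA^Tg$ for some $c$, that is, $Ae=cg$. Finally $c=1$, because
$g\cdot Ae=f\cdot e=|g|^2$.
\end{proof}

\begin{lemma}\label{lem:inverse}
If $e\in U^{-2}\M_s^{-1}$, then $u\equiv0$.
\end{lemma}

\begin{proof}
The lines in $C$ parallel to $e$ are parametrized by the unbounded convex set
$C\cap e^\perp$. Those on which $u$ vanishes form a relatively closed subset,
which includes every line missing $\overline B$. By connectedness, it suffices
to show that if $u$ vanishes on a line $\ell$ meeting $\overline B$, then it
vanishes on all nearby lines.

The open set $V=\{x\in\Omega:U^{-1}y(x)\in\Omega\}$ contains the compact set
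$\ell\cap\overline B$. Choose an open circular cylinder $T$ with axis $\ell$, so
thin that $\overline T\cap\overline B\subset V$. If $x\in V$ and
$y(x)\in U\ell$, then the point $x'=U^{-1}y(x)$ lies in $\ell\cap\Omega$ and
$y(x')=Ux'=y(x)$. By \eqref{eq:inj}, $x=x'\in\ell$. Consequently the compact set
$y(\partial T\cap\overline B)$ is disjoint from the line $U\ell$, whose
direction is $g$. We can therefore take a smooth function $\phi\ge0$ on $\R^3$
that is positive on $U\ell$, vanishes on $y(\partial T\cap\overline B)$, and
satisfies $g\cdot\nabla\phi=0$.

The function $\eta=\phi(y)\,g\cdot u$ vanishes on the boundary of $T\cap B$: the
first factor vanishes on $\partial T\cap\overline B$, and the second on
$\overline T\cap\partial B$. Moreover
\[
\nabla\eta=\phi(y)\,(Dy^Tg-f)+(g\cdot u)\,Dy^T(\nabla\phi)(y).
\]
Since $(\cof Dy)Dy^T=(\det Dy)\one$ and $g\cdot\nabla\phi=0$, it follows that
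$g\cdot(\cof Dy)\nabla\eta=\phi(y)L(Dy)$. The Piola identity \eqref{eq:piola}
and the minors relations now give
\begin{equation}\label{eq:key}
\int_{T\cap B}\phi(y(x))\,\langle\nu_x,L\rangle\,dx=0 .
\end{equation}
By compactness, $\phi(y)>0$ in $T'\cap B$ for a thinner cylinder $T'\subset C$
about $\ell$. For a.e.\ $x\in T'\cap B$, Lemma~\ref{lem:L} then shows that
$Ae=Ue$ for $\nu_x$-a.e.\ $A$, and hence that $Du(x)e=0$. As $u$ vanishes
outside $B$, it vanishes throughout $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Let $\nu\in\A(x_0)$ have finite energy. If $x_0\in\Omega$, then $u$ is supported
in $\overline B\subset\Omega$. If $x_0$ lies on a face or an edge, then
$u\equiv0$ by Lemmas~\ref{lem:forward} and~\ref{lem:inverse}. In either case
Lemma~\ref{lem:int} gives $I(\nu)=0=I(\delta_U)$.
\end{proof}

\section{Twin and habit planes for CuAlNi}\label{sec:cualni}

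The cubic-to-orthorhombic variants have eigenvalues $\alpha,\beta,\gamma$ and
are determined by
\begin{equation}\label{eq:variants}
\begin{aligned}
|U_{1,2}\,x|^2&=\beta^2x_1^2+\mu(x_2^2+x_3^2)\pm\tau x_2x_3,\\
|U_{3,4}\,x|^2&=\beta^2x_2^2+\mu(x_1^2+x_3^2)\pm\tau x_1x_3,\\
|U_{5,6}\,x|^2&=\beta^2x_3^2+\mu(x_1^2+x_2^2)\pm\tau x_1x_2,
\end{aligned}
\end{equation}
where $\mu=(\alpha^2+\gamma^2)/2$, $\tau=\alpha^2-\gamma^2$, and the upper sign
goes with the odd index. Put $\sigma=\mu-\beta^2$. To six decimal places,
\[
\beta^2=0.837994,\quad \mu=1.089710,\quad \sigma=0.251717,\quad
\tau=0.083579,\quad \det U=0.996809 .
\]
From \eqref{eq:variants} and $\beta^2<1<\mu$ we see that
\begin{equation}\label{eq:strict}
|Ae|^2\le\mu|e|^2<|U_1e|^2\qquad\text{if }e_1=0,\ \ e_2e_3>0,\ \
A\in K\setminus SO(3)U_1 .
\end{equation}

The proof below follows the classical solution of \eqref{eq:compat} by Ball and
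James \cite{BJ}, for one of the Type-II twins listed in \cite{BK}. We locate the
habit plane normal without computing it.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
Signed permutations of the coordinates act transitively on the variants. They
carry solutions of \eqref{eq:compat} to solutions and preserve
$U^{-1}b\cdot n$. We may thus take $U=U_1$, and we claim that the four corners
are those with $x_2x_3>0$.

No other corner qualifies. Indeed, if $n_2n_3<0$, then $e=(0,|n_3|,|n_2|)$ is
orthogonal to $n$. So \eqref{eq:compat} gives $|U_le|=|U_1e|$, contrary to
\eqref{eq:strict}.

The matrices $\pm\one$ and $\pm\operatorname{diag}(-1,1,1)$ commute with $U_1$
and carry the positive octant to the four octants with $x_2x_3>0$. It is
therefore enough to find one solution with $n,m$ in the positive octant and
$U^{-1}b\cdot n<0$. The lengths of $n$ and $m$ are immaterial, as they can be
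absorbed into $a$ and $b$.

\smallskip\noindent\emph{The twin.} Let
\[
p=(1,-1,0),\qquad n=(\sigma,\sigma,\tau),\qquad
a=\frac{Up}{\beta^2+\mu},\qquad F_\lambda=U+\lambda a\otimes n .
\]
By \eqref{eq:variants} we have $|a|^2=(\beta^2+\mu)^{-1}$, $2Ua=p-|a|^2n$ and
$|U_3x|^2-|U_1x|^2=(p\cdot x)(n\cdot x)$. Hence
\[
|F_\lambda x|^2=(1-\lambda)|U_1x|^2+\lambda|U_3x|^2
-\lambda(1-\lambda)|a|^2(n\cdot x)^2 .
\]
Also $U^{-1}a\cdot n=0$, so $\det F_\lambda=\det U$. Taking $\lambda=1$ shows
that $F_1=QU_3$ with $Q\in SO(3)$, which is the first equation of
\eqref{eq:compat}.

\smallskip\noindent\emph{The habit plane.} The matrix
$G(\lambda)=F_\lambda^TF_\lambda-\one$ is
\[
G(\lambda)=
\begin{pmatrix}
\beta^2-1+\lambda\sigma&0&\lambda\tau/2\\
0&\mu-1-\lambda\sigma&(1-\lambda)\tau/2\\
\lambda\tau/2&(1-\lambda)\tau/2&\mu-1
\end{pmatrix}
-\frac{\lambda(1-\lambda)}{\beta^2+\mu}\,n\otimes n .
\]
We have $\det G(0)=(\alpha^2-1)(\beta^2-1)(\gamma^2-1)<0$. On the other hand,
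with an error below $0.05$ in each entry,
\[
10^3G(0.32)\approx
\begin{pmatrix}-88.6&-7.2&11.0\\-7.2&2.0&26.0\\11.0&26.0&88.9\end{pmatrix}.
\]
The displayed matrix has determinant greater than $35000$, and the rounding
changes the determinant by at most $18\cdot0.05\cdot89^2<7200$. So
$\det G(0.32)>0$, and we can fix $\lambda\in(0,0.32)$ with $\det G(\lambda)=0$.
Write $G=G(\lambda)$ and $F=F_\lambda$. The entries $G_{22},G_{33},G_{23}$ are
decreasing functions on $[0,\frac12]$ and are positive at $0.32$. Hence
\[
G_{22},\,G_{33},\,G_{23}>0,\qquad G_{11}\le\beta^2-1+\sigma/2<0 .
\]
Being singular and indefinite, the quadratic form of $G$ is a difference of two
squares, and so it factorizes as $x\cdot Gx=(m\cdot x)(m'\cdot x)$. As
$m_2m_2'=G_{22}>0$, we may assume that $m_2,m_2'>0$. Then $m_3m_3'>0$ and
$m_2m_3'+m_3m_2'>0$ give $m_3,m_3'>0$. As $m_1m_1'<0$, one of the two vectors,
say $m$, lies in the positive octant. Normalize it so that $|m|=1$. Now $F$
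preserves lengths in the plane $m^\perp$, so it agrees there with some
$R\in SO(3)$. Thus $F=R+b\otimes m$, which is the second equation of
\eqref{eq:compat}.

\smallskip\noindent\emph{The sign.} Let
$\hat n=n/|n|\approx(0.6884,0.6884,0.2286)$ and $t=U^{-1}b\cdot\hat n$. Since
$F^TU^{-1}\hat n=\hat n$, we have $R^TU^{-1}\hat n=\hat n-tm$. By
\eqref{eq:variants}, $|U\hat n|^2<0.99$, so
$|\hat n-tm|=|U^{-1}\hat n|\ge|U\hat n|^{-1}>1$. That is,
\[
t\,(t-2m\cdot\hat n)>0 .
\]
Here $m\cdot\hat n>0.22$, because $m$ is a unit vector in the positive octant.
Expanding the norm and the determinant of $R+b\otimes m$, and noting that $F$ is
a convex combination of $U$ and $QU_3$, we find that
\[
|b|^2=|F|^2-1-2\det F\le|U|^2-1-2\det U<0.024 .
\]
Hence $|t|\le|b|/\beta<0.17$. So $t-2m\cdot\hat n<0$, and therefore $t<0$.
\end{proof}

\section{General remarks}\label{sec:remarks}

Part (i) of the theorem applies to the CuAlNi bar. For $s=1$, the second and
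third coordinate vectors belong to $\M_1$ by \eqref{eq:variants}. The first is
an eigenvector of $\cof U_1$ for its largest eigenvalue $\alpha\gamma>1$. The
other variants follow by symmetry.

Lemma~\ref{lem:forward} uses a null Lagrangian at the boundary, in the
terminology of \cite{KKK}. The function $L$ need not be one, since integrating
$L(Dy)$ over $S$ leaves a term on the free boundary. The weight $\phi(y)$ in
\eqref{eq:key} removes this term. In the proof of Theorem~\ref{thm:main}(i), the
constraint \eqref{eq:CN} serves only to show that such a weight exists.

Theorem~\ref{thm:main}(iii) counts the corners at which one particular nucleus
can be built, as is done in \cite{BK}. We finish by showing that no other
localized microstructure changes the count. To our knowledge this is new. The
choice of a point of contact imitates the proof of Holmgren's uniqueness
theorem; see \cite[Chapter 8]{Ho}.

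\begin{proposition}
In the setting of Theorem~\ref{thm:main}{\rm(iii)}, let $x_0$ be one of the
other four corners. Then $I(\nu)\ge I(\delta_U)$ for all $\nu\in\A(x_0)$.
\end{proposition}

\begin{proof}
Take $U=U_1$ and move $x_0$ to the origin, so that $C$ is an open octant in
which $x_2x_3<0$. Let $I(\nu)<\infty$, and put $w=U^{-1}u$ and $v(x)=x+w(x)$. By
\eqref{eq:inj}, $v$ is injective in $\Omega$ and $\det Dv\ge1$ a.e. In view of
Lemma~\ref{lem:int}, it suffices to show that the open set $Z=\{w\ne0\}$ is
empty.

Suppose not, and let $x^*$ maximize $\psi(x)=|x_1x_2x_3|$ over $\overline Z$.
Then $x^*\in\overline B\cap C\subset\Omega$. The map $w$ vanishes where
$\psi>\psi(x^*)$, and hence at $x^*$. The vector $\xi^*=\nabla\psi(x^*)$ has
$\xi_2^*\xi_3^*<0$, so it is orthogonal to $e^*=(0,|\xi_3^*|,|\xi_2^*|)$. We
claim that
\begin{equation}\label{eq:push}
\xi\cdot w(x)>0\qquad\text{for all $x\in Z$ near $x^*$ and all $\xi$ near }\xi^*.
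\end{equation}
By \eqref{eq:strict} we can fix $\kappa>0$ so small that, for $\xi$ near
$\xi^*$, both vectors $e=\pm e^*+\kappa U^{-2}\xi$ satisfy $|Ae|\le|Ue|$ for all
$A\in K$. Then $|Dy\,e|\le|Ue|$ a.e. When $\xi=\xi^*$ we have $\xi^*\cdot e>0$.
So there is $t>0$ such that $x+te\in\Omega$ and $\psi(x+te)>\psi(x^*)$ for all
$(x,\xi)$ near $(x^*,\xi^*)$. Thus $u(x+te)=0$, and
\[
|tUe-u(x)|=|y(x+te)-y(x)|\le t|Ue| .
\]
For $x\in Z$ this gives $u(x)\cdot Ue>0$. Adding the inequalities for the two
choices of sign proves \eqref{eq:push}.

Now let $\Theta(x)=\psi(x)-\psi(x^*)-|x-x^*|^2+\epsilon^2$. The set
$E=Z\cap\{\Theta>0\}$ is a non-empty open subset of $B(x^*,\epsilon)$. If
$\epsilon$ is small and $x\in E$, the segment from $x$ to $v(x)$ lies in
$\Omega$, and $\nabla\Theta$ is near $\xi^*$ along it. Hence
$\Theta(v(x))>\Theta(x)$ by \eqref{eq:push}. Also $v(x)\in Z$, since otherwise
$v$ would send the distinct points $x$ and $v(x)$ to the same point. Thus
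$v(E)\subset E$, and \eqref{eq:area} yields the contradiction
\[
\int_E\Theta\,dx<\int_E\Theta(v)\det Dv\,dx
=\int_{v(E)}\Theta\,dz\le\int_E\Theta\,dz .\qedhere
\]
\end{proof}

For this specimen, then, a localized variation can lower the energy at exactly
four points. The question raised in \cite{BK}, whether austenite can nucleate on
a face or an edge of a specimen that is not admissible, is not settled here.

\begin{thebibliography}{99}

\bibitem{Ba} J.~M.~Ball, Convexity conditions and existence theorems in
nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{BJ} J.~M.~Ball and R.~D.~James, Fine phase mixtures as minimizers of
energy, \emph{Arch. Rational Mech. Anal.} 100 (1987), 13--52.

\bibitem{BK} J.~M.~Ball and K.~Koumatos, Quasiconvexity at the boundary and the
nucleation of austenite, \emph{Arch. Rational Mech. Anal.} 219 (2016), 89--157;
arXiv:1408.6371.

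\bibitem{BKS} J.~M.~Ball, K.~Koumatos and H.~Seiner, Nucleation of austenite in
mechanically stabilized martensite by localized heating, \emph{J. Alloys Compd.}
577 (2013), S37--S42; arXiv:1310.2533.

\bibitem{BM} J.~M.~Ball and J.~E.~Marsden, Quasiconvexity at the boundary,
positivity of the second variation and elastic stability, \emph{Arch. Rational
Mech. Anal.} 86 (1984), 251--277.

\bibitem{CN} P.~G.~Ciarlet and J.~Ne\v{c}as, Injectivity and self-contact in
nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 97 (1987), 171--188.

\bibitem{DS} G.~David and S.~Semmes, \emph{Fractured Fractals and Broken
Dreams}, Oxford University Press, 1997.

\bibitem{DKK} M.~Dymond, V.~Kalu\v{z}a and E.~Kopeck\'a, Mapping $n$ grid points
onto a square forces an arbitrarily large Lipschitz constant, \emph{Geom. Funct.
Anal.} 28 (2018), 589--644; arXiv:1704.01940.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine
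Properties of Functions}, CRC Press, 1992.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.

\bibitem{KKK} A.~Ka{\l}amajska, S.~Kr\"omer and M.~Kru\v{z}\'ik, Sequential weak
continuity of null Lagrangians at the boundary, \emph{Calc. Var. Partial
Differential Equations} 49 (2014), 1263--1278; arXiv:1210.1454.

\bibitem{KP} D.~Kinderlehrer and P.~Pedregal, Characterizations of Young
measures generated by gradients, \emph{Arch. Rational Mech. Anal.} 115 (1991),
329--365.

\bibitem{Re} Yu.~G.~Reshetnyak, \emph{Space Mappings with Bounded Distortion},
American Mathematical Society, 1989.

\end{thebibliography}

\end{document}
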